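\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Reflexive Banach spaces with second numerical index one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46C15, 47A12}
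\keywords{Numerical radius; second numerical index; skew-hermitian operator; Hilbert space; strongly exposed point}

\begin{abstract}
We prove that a real reflexive Banach space with non-trivial Lie algebra and second numerical index one is a Hilbert space. Consequently, Hilbert spaces are the only infinite-dimensional reflexive spaces with second numerical index one. This settles, for reflexive spaces, a question of Kim, Lee, Mart\'{\i}n and Mer\'{\i}, who had treated spaces with a one-unconditional basis. The proof uses only operators of rank at most two, one strongly exposed point and one point of Fr\'echet differentiability, so it also covers all Asplund spaces with the Radon-Nikod\'ym property. As an application, on every uniformly superreflexive family of infinite-dimensional spaces the second numerical index of the non-Hilbert members stays away from one.
\end{abstract}

\maketitle
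\tableofcontents

\section{Introduction}

Let $X$ be a \textbf{real} Banach space, with closed unit ball $B_X$, unit sphere $S_X$, dual $X^*$ and algebra of bounded operators $\mathcal{L}(X)$. The \emph{numerical radius} of $T\in\mathcal{L}(X)$ is
\[
v(T)=\sup\{|x^*(Tx)| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\},
\]
and the \emph{numerical index} $n(X)$ is the largest $k\geq0$ such that $k\|T\|\leq v(T)$ for all $T$. See \cite{BD,KMP} for background. The seminorm $v$ may have a kernel
\[
\cZ(X)=\{S\in\mathcal{L}(X) : v(S)=0\},
\]
called the \emph{Lie algebra} of $X$, whose elements are the \emph{skew-hermitian} operators. To take this kernel into account, Kim, Lee, Mart\'{\i}n and Mer\'{\i} \cite{KLMM} defined the \emph{second numerical index}
\[
n'(X)=\max\{k\in[0,1] : k\|T+\cZ(X)\|\leq v(T)\ \text{ for all } T\in\mathcal{L}(X)\}.
\]
Since $v(T)\leq\|T+\cZ(X)\|$ always holds, $n'(X)=1$ means that the numerical radius of every operator is its distance to the Lie algebra.

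Two kinds of spaces with $n'(X)=1$ appear in \cite{KLMM}. The first are the spaces with $n(X)=1$. L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} showed that these cannot be both reflexive and infinite-dimensional. The second are the Hilbert spaces \cite[Theorem~3.3]{KLMM}. The main result of \cite{KLMM}, its Theorem~9.1, says that there are no others among spaces with a one-unconditional basis, and its Problem~10.5 asks whether $n(X)=0$ and $n'(X)=1$ always force $X$ to be a Hilbert space. The proof given there rests on Rosenthal's description \cite{Ros2} of the Lie algebra of a space with a one-unconditional basis. That description supplies skew-hermitian operators of rank two and a decomposition into Hilbert components, and neither is available in a general space.

We answer the question for all reflexive spaces, with no assumption on their structure. Combined with \cite{LMP}, this gives:
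\begin{quote}
\emph{An infinite-dimensional reflexive real Banach space has second numerical index one if and only if it is a Hilbert space.}
\end{quote}
The argument gives more (Theorem~\ref{thm:main}). Instead of $n'(X)=1$ we need only the condition
\begin{equation}\tag{$\ast$}\label{star}
v(T)=\|T+\cZ(X)\|\qquad\text{for every $T\in\mathcal{L}(X)$ of rank at most two.}
\end{equation}
Instead of reflexivity we need only a strongly exposed point of $B_X$ and a weak-star strongly exposed point of $B_{X^*}$, one of which is not annihilated by the Lie algebra. We do not treat spaces which lack such points. In particular, the theorem of \cite{KLMM} is not a special case of ours.

Section~\ref{sec:known} collects the known results that we use. In section~\ref{sec:first} we draw the first consequences of \eqref{star}. In section~\ref{sec:orbits} we show that the orbit of a strongly exposed point under the group generated by the Lie algebra is either a point or a norming set. The equality case of Bernstein's inequality then provides circles in the orbit, and these take the place of the Hilbert components. Section~\ref{sec:main} contains the main theorem: the circles rule out corners of the unit ball, after which every plane can be moved onto a Euclidean one. In section~\ref{sec:gap} we prove that Hilbert spaces are separated from the other spaces by a gap in the values of $n'$, uniformly on uniformly superreflexive families. Such a gap was obtained in dimension three in \cite[Proposition~8.9]{KLMM}. Section~\ref{sec:problems} lists open problems.

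Some of the tools have antecedents. Testing the numerical radius at denting points comes from \cite{LMP}. The rank-two operators of Proposition~\ref{prop:split} and Lemma~\ref{lem:antipode} are modelled on those used in \cite[Example~5.6]{KLMM} for $\ell_1$- and $\ell_\infty$-sums. Lemma~\ref{lem:rep} is a separation argument of the kind used in \cite{PRS} for numerical index one. Points with a norming orbit are studied, as ``big points'', in connection with Mazur's rotation problem. See \cite{BR}, and \cite{SZ} for characterizations of Hilbert spaces which assume an isometric reflection.

We close the introduction with some notation. For a functional $\varphi$, a vector $y$ and an operator $T$, we write $\varphi\otimes y$ for the operator $w\mapsto\varphi(w)y$ and $\varphi T$ for $\varphi\circ T$. Two unit vectors $y_1,y_2$ form an \emph{$\ell_1$-pair} if $\|y_1+y_2\|=\|y_1-y_2\|=2$. ``Hilbert space'' and ``Euclidean plane'' are meant isometrically.

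\section{Some known results}\label{sec:known}

\begin{proposition}[{\cite[\S3]{BD}, \cite{Ros1}}]\label{prop:exp}
An operator $S$ belongs to $\cZ(X)$ if and only if $e^{tS}$ is an isometry for every $t\in\R$.
\end{proposition}

Thus $\cZ(X)$ is invariant under conjugation by surjective isometries and, by differentiation, closed under commutators. We write $G$ for the group generated by $\{e^S:S\in\cZ(X)\}$.

A point $x\in S_X$ is \emph{strongly exposed} by $p\in S_{X^*}$ if $p(x)=1$ and every sequence $(x_n)$ in $B_X$ with $p(x_n)\to1$ converges to $x$. A point of $S_{X^*}$ is \emph{weak-star strongly exposed} if it is strongly exposed by an element of $S_X$.

\begin{proposition}[see \cite{FHHMZ}]\label{prop:exposed}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] If $X$ has the Radon-Nikod\'ym property (RNP), then $B_X$ is the closed convex hull of its strongly exposed points.
\item[(b)] The weak-star strongly exposed points of $B_{X^*}$ are the derivatives of the norm at its points of Fr\'echet differentiability. If $X$ is Asplund, they form a norming set.
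\end{enumerate}
\end{proposition}

Reflexive spaces are Asplund and have the RNP. An Asplund space with the RNP contains neither $\ell_1$ nor $c_0$.

\begin{proposition}[{\cite[Proposition~2]{LMP}}]\label{prop:LMP}
Suppose there is an infinite set $A\subset S_X$ such that $|x^*(a)|=1$ for every $a\in A$ and every extreme point $x^*$ of $B_{X^*}$. Then $X$ contains $c_0$ or $\ell_1$.
\end{proposition}

Let $\mathcal{B}$ be the class of bounded functions $\phi:\R\to\R$ which extend to entire functions of exponential type at most one. A bounded entire function on $\R$ belongs to $\mathcal{B}$ as soon as its derivatives at $0$ form a bounded sequence. The following facts are classical \cite[Chapters 6 and 11]{Boas}.

\begin{lemma}\label{lem:entire}
Let $\phi\in\mathcal{B}$.
\begin{enumerate}
\item[(a)] If $\phi$ vanishes on $a+\pi\Z$, then $\phi(t)=c\sin(t-a)$ for some $c\in\R$.
\item[(b)] If $|\phi|\leq1$, then $|\phi'|\leq1$. If moreover $\phi'(a)=1$, then $\phi(t)=\sin(t-a)$.
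\end{enumerate}
\end{lemma}

\begin{proof}
(a). We have $|\phi(\zeta)|\leq e^{|\operatorname{Im}\zeta|}\sup_\R|\phi|$, so the entire function $\phi(\zeta)/\sin(\zeta-a)$ is bounded.

(b). We may take $a=0$. In the interpolation formula
\[
\phi'(0)=\frac{4}{\pi^2}\sum_{j\in\Z}\frac{(-1)^j}{(2j+1)^2}\,\phi\Bigl(j\pi+\frac\pi2\Bigr)
\]
the moduli of the coefficients add up to one. This gives the inequality. If $\phi'(0)=1$, then $\phi-\sin$ vanishes on $\pi/2+\pi\Z$, so $\phi=\sin+c\cos$ by (a), and $|\phi|\leq1$ forces $c=0$.
\end{proof}

We use ultrapowers to turn approximate equalities into exact ones. Fix a free ultrafilter $\U$ on $\N$ and put
\[
E=X_\U,\qquad E'=(X^*)_\U,\qquad k(z)=\lim_\U k_n(z_n)\quad\bigl(z=(z_n)\in E,\ k=(k_n)\in E'\bigr).
\]
Every element of one of these spaces attains its norm on the unit ball of the other. We regard $X\subset E$ and $X^*\subset E'$ through constant sequences. A bounded sequence $(T_n)$ in $\mathcal{L}(X)$ defines an operator $T$ on $E$ of norm $\lim_\U\|T_n\|$, and $kT\in E'$ for $k\in E'$.

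Let $\fz$ be the space of those operators with $T_n\in\cZ(X)$ for all $n$, and $\Gamma$ the group of those with $T_n\in G$ for all $n$. Let $\Gamma_0\subset\Gamma$ be the group generated by $\{e^S:S\in\fz\}$. The space $\fz$ is closed under commutators and under conjugation by $\Gamma$, and $G\subset\Gamma_0$.

Let $\Omega$ be the ultrapower of a bounded subset of a normed space, for instance a finite product of copies of $B_E$, $B_{E'}$, $\Gamma$ and $[0,1]$. A function $\theta:\Omega\to\R$ is \emph{internal} if $\theta(\omega)=\lim_\U\theta_n(\omega_n)$ for a uniformly bounded, equi-Lipschitz sequence of functions $\theta_n$.

\begin{lemma}[Saturation, see \cite{HI}]\label{lem:sat}
Let $\theta^1,\theta^2,\dots$ be internal functions on $\Omega$. Suppose that for every $m$ there is a point at which $\theta^1,\dots,\theta^m\leq1/m$. Then there is a point at which $\theta^j\leq0$ for all $j$.
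\end{lemma}

This is proved by a diagonal choice of representatives. It implies that internal functions attain their suprema, and that the orbits of $\Gamma$ are closed.

\section{First consequences}\label{sec:first}

In this section and the next one, $X$ satisfies \eqref{star}. For $z\in S_E$ and $k\in S_{E'}$ put
\[
J(z)=\{l\in B_{E'}:l(z)=1\},\qquad F(k)=\{w\in B_E:k(w)=1\}.
\]
We say that $z$ is \emph{exposed} (by $p\in S_{E'}$) if $F(p)=\{z\}$, and that $k$ is \emph{exposed} (by $e\in S_E$) if $J(e)=\{k\}$. If $x\in S_X$ is strongly exposed, then all points of $\Gamma x$ are exposed. The same holds for $h\Gamma$ if $h\in S_{X^*}$ is weak-star strongly exposed.

The \emph{moment} of $(z,k)\in E\times E'$ is the functional $\mu(z,k)\in\fz^*$ given by
\[
\mu(z,k)(S)=k(Sz)\qquad(S\in\fz).
\]
It is bilinear in $(z,k)$, and its norm is an internal function on bounded sets. If $z$ and $k$ have norm one and $|k(z)|=1$, then $t\mapsto k(e^{tS}z)$ has an extremum at $0$, so $\mu(z,k)=0$. Condition \eqref{star} will be used only through the following partial converse.

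\begin{lemma}\label{lem:rep}
Let $z_i\in B_E$, $k_i\in B_{E'}$ and $\alpha_i>0$ be finitely many, with $\sum\alpha_i=1$ and $\sum\alpha_i\mu(z_i,k_i)=0$. Let $\mathcal{T}$ be a finite-dimensional space of operators on $E$, each of the form $\varphi_1\otimes y_1+\varphi_2\otimes y_2$ with $\varphi_1,\varphi_2\in E'$ and $y_1,y_2\in E$. Then there are finitely many $(w_j,l_j)\in S_E\times S_{E'}$ with $|l_j(w_j)|=1$, and $\lambda_j>0$ with $\sum\lambda_j=1$, such that
\[
\sum_i\alpha_i\,k_i(Tz_i)=\sum_j\lambda_j\,l_j(Tw_j)\qquad(T\in\mathcal{T}).
\]
\end{lemma}

\begin{proof}
Each $T\in\mathcal{T}$ is given by a sequence $(T_n)$ of operators of rank at most two. By \eqref{star} there is $S\in\fz$ with $\|T-S\|\leq\lim_\U v(T_n)$. Hence
\[
\sum_i\alpha_ik_i(Tz_i)=\sum_i\alpha_ik_i\bigl((T-S)z_i\bigr)\leq\lim_\U v(T_n).
\]
The last number equals $l(Tw)$ for some unit $w$ and $l$ with $|l(w)|=1$. By saturation, the functionals $T\mapsto l(Tw)$ given by such pairs form a compact subset of $\mathcal{T}^*$. Its convex hull is compact, and the separation theorem finishes the proof.
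\end{proof}

The lemma is symmetric in $E$ and $E'$. So each result of sections \ref{sec:first} and \ref{sec:orbits} has a \emph{dual form}, with the same proof. It is obtained by interchanging $X$ with $X^*$, $E$ with $E'$, $J$ with $F$, and strongly exposed with weak-star strongly exposed points, and by letting operators act on the right. We do not need $X^*$ to satisfy \eqref{star}.

\begin{proposition}\label{prop:jordan}
Let $z\in S_E$ be exposed and let $\varphi\in E'$ satisfy $\mu(z,\varphi)=0$. Then
\[
\varphi=\alpha k_+-\beta k_-\qquad\text{with}\quad k_\pm\in J(z),\quad\alpha,\beta\geq0,\quad\alpha+\beta=\|\varphi\|.
\]
If $\alpha\beta>0$, then $(k_+,k_-)$ is an $\ell_1$-pair.
\end{proposition}

\begin{proof}
We may assume $\|\varphi\|=1$. Let $p$ expose $z$, and fix $y_0\in F(\varphi)$. Given $y\in E$, apply Lemma~\ref{lem:rep} to the single pair $(z,\varphi)$, with $\mathcal{T}=p\otimes\spn\{y_0,y\}$. The operator $p\otimes y_0$ gives $\sum\lambda_jp(w_j)l_j(y_0)=1$. So $w_j=\pm z$ and $l_j\in\pm J(z)$ for all $j$. The operator $p\otimes y$ then gives
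\begin{equation}\label{eq:dominated}
\varphi(y)\leq\max\{|k(y)|:k\in J(z)\}\qquad(y\in E).
\end{equation}

Write $z=(z_n)$ with $\|z_n\|=1$ and $\varphi=(\varphi_n)$. For $\eps>0$ put
\[
A_n=\{k\in B_{X^*}:k(z_n)\geq1-\eps\},\qquad K_n=\conv(A_n\cup-A_n),\qquad d_n=\dist(\varphi_n,K_n).
\]
As $K_n$ is weak-star compact, there is $y_n\in B_X$ with $\varphi_n(y_n)\geq\sup_{k\in K_n}k(y_n)+d_n-1/n$. (In the dual form $K_n\subset X$, and the usual separation theorem applies.) Every element of $J(z)$ has representatives in the sets $A_n$, so \eqref{eq:dominated} for $y=(y_n)$ yields $\lim_\U d_n=0$. Thus $\varphi=\alpha k_+-(1-\alpha)k_-$ with $\alpha\in[0,1]$, $k_\pm\in B_{E'}$ and $k_\pm(z)\geq1-\eps$. By saturation we may take $\eps=0$.

Finally, if $0<\alpha<1$, then $k_\pm(y_0)=\pm1$ and $k_\pm(z)=1$, so $(k_+,k_-)$ is an $\ell_1$-pair.
\end{proof}

Note that $\alpha=\beta=\|\varphi\|/2$ when $\varphi(z)=0$.

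\begin{corollary}\label{cor:faces}
Let $z\in S_E$ be exposed by $p$.
\begin{enumerate}
\item[(a)] Suppose that $y\in E$ is not constant on $J(z)$, and attains its maximum there at $k_1$ and its minimum at $k_2$. Then $(k_1,k_2)$ is an $\ell_1$-pair.
\item[(b)] There is $c\in(0,1)$ such that $p-ck\in(1-c)J(z)$ for every $k\in J(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a). Write $k_1-k_2=\alpha(k_+-k_-)$ with $k_\pm\in J(z)$ and $2\alpha=\|k_1-k_2\|$. Evaluation at $y$ shows that $\alpha\geq1$.

(b). By saturation there is $c\in(0,1/2)$ such that $\|w-z\|<2$ whenever $w\in B_E$ and $p(w)\geq1-2c$. Write $p-ck=\alpha k_+-\beta k_-$ as in Proposition~\ref{prop:jordan}, and let $w\in B_E$ norm $p-ck$. Then $p(w)\geq\|p-ck\|-c\geq1-2c$. If $\beta>0$, then $k_-(w)=-1$, and so $\|w-z\|=2$. Hence $\beta=0$, and evaluation at $z$ gives $\alpha=1-c$.
\end{proof}

The next result says that the moments attached to an $\ell_1$-pair cannot cancel each other.

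\begin{proposition}\label{prop:split}
Let $(k_1,k_2)$ be an $\ell_1$-pair in $E'$, let $z_1,z_2\in S_E$ be exposed with $z_1\neq\pm z_2$, and let $\alpha,\beta>0$. If $\alpha\mu(z_1,k_1)+\beta\mu(z_2,k_2)=0$, then $\mu(z_1,k_1)=\mu(z_2,k_2)=0$.
\end{proposition}

\begin{proof}
Assume $\alpha+\beta=1$. Take $a,b\in B_E$ with $k_1(a)=k_2(a)=k_1(b)=-k_2(b)=1$, and put $e_1=(a+b)/2$, $e_2=(a-b)/2$. Then $k_i(e_j)=\delta_{ij}$, and $|l(e_1)|+|l(e_2)|\leq1$ for $l\in B_{E'}$. Let $p_i$ expose $z_i$ and put $C=p_1\otimes e_1+p_2\otimes e_2$. We have $k_i(Cz_i)=1$, and
\[
|l(Cw)|\leq\max\{|p_1(w)|,|p_2(w)|\}\qquad(l\in B_{E'},\ w\in B_E).
\]
Fix $S\in\fz$ and apply Lemma~\ref{lem:rep} with $\mathcal{T}=\spn\{p_1,p_2\}\otimes\spn\{e_1,e_2,Sz_1\}$. The operator $C$ shows that each $w_j$ is $\pm z_1$ or $\pm z_2$.

Since $|p_1(z_2)|<1$ and $|p_2(z_1)|<1$, there is $\psi\in\spn\{p_1,p_2\}$ with $\psi(z_1)=1$ and $\psi(z_2)=0$. For $T=\psi\otimes Sz_1$ every term $l_j(Tw_j)$ vanishes. Indeed, either $\psi(w_j)=0$, or $|l_j(z_1)|=1$ and hence $l_j(Sz_1)=0$. Therefore $\alpha k_1(Sz_1)=0$. So $\mu(z_1,k_1)=0$, and the other moment vanishes as well.
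\end{proof}

\begin{corollary}\label{cor:indep}
Let $(k_1,k_2)$ be an $\ell_1$-pair in $E'$, let $z_1,z_2\in S_E$ be exposed, and let $\alpha,\beta>0$. Then
\[
\sup_{g\in\Gamma_0}\bigl[\alpha k_1(gz_1)+\beta k_2(gz_2)\bigr]=\alpha\sup_{g\in\Gamma_0}k_1(gz_1)+\beta\sup_{g\in\Gamma_0}k_2(gz_2).
\]
\end{corollary}

\begin{proof}
Call the left-hand side $\Phi(z_1,z_2)$. It is enough to prove that $\Phi(z_1,e^Sz_2)=\Phi(z_1,z_2)$ for all exposed $z_1,z_2$ and all $S\in\fz$. Indeed, by symmetry and iteration this gives
\[
\Phi(z_1,z_2)=\Phi(g_1z_1,g_2z_2)\geq\alpha k_1(g_1z_1)+\beta k_2(g_2z_2)\qquad(g_1,g_2\in\Gamma_0).
\]

We may assume $Sz_2\neq0$. Put $\phi(t)=\Phi(z_1,e^{tS}z_2)$. Fix $t$ such that $w=e^{tS}z_2\neq\pm z_1$, and let $(g_m)$ be a maximizing sequence for $\Phi(z_1,w)$. Compare $g_m$ with $e^{\tau R}g_m$ for $R\in B_\fz$. The remainder in the first-order expansion is $O(\tau^2)$, uniformly in $m$ and $R$, so
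\[
\|\alpha\mu(g_mz_1,k_1)+\beta\mu(g_mw,k_2)\|\longrightarrow0.
\]
It follows that $\|\mu(g_mw,k_2)\|\to0$. Otherwise saturation would produce $g\in\Gamma$ such that $gz_1$ and $gw$ contradict Proposition~\ref{prop:split}. In particular $k_2(g_mSw)=\mu(g_mw,k_2)(g_mSg_m^{-1})\to0$, and so
\[
\phi(t+s)\geq\phi(t)-\tfrac12\beta\|S\|^2s^2\qquad(s\in\R).
\]
The excluded values of $t$ form a closed discrete set, because the curve $e^{tS}z_2$ has non-zero derivative. On each complementary interval we get $|\phi(t)-\phi(t')|\leq\frac12\beta\|S\|^2|t-t'|^2$, so $\phi$ is constant there. By continuity, $\phi$ is constant on $\R$.
\end{proof}

\section{Orbits of strongly exposed points}\label{sec:orbits}

This section is devoted to the following result.

\begin{proposition}\label{prop:orbit}
Let $X$ satisfy \eqref{star}, and let $x\in S_X$ be a strongly exposed point with $Sx\neq0$ for some $S\in\cZ(X)$. Then $\sup_{g\in G}\varphi(gx)=\|\varphi\|$ for every $\varphi\in X^*$.
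\end{proposition}

We need three lemmas. For a given $S\in\fz$ we abbreviate $z_s=e^{sS}z$ and $k_t=ke^{tS}$. A pair $(z,k)\in S_E\times S_{E'}$ is a \emph{rotation pair} (for $S$) if $k(z_t)=\cos t$ for all $t\in\R$. We will consider the condition
\begin{equation}\label{eq:type}
\|S^jRz_s\|\leq\|R\|\qquad(j\geq0,\ R\in\fz,\ s\in\R),
\end{equation}
which holds for every $z\in S_E$ if $\|S\|\leq1$. Taking $R=S$ in \eqref{eq:type}, we see that $s\mapsto l(z_s)$ belongs to $\mathcal{B}$ for every $l\in E'$. So Lemma~\ref{lem:entire}.b produces rotation pairs:
\begin{equation}\label{eq:produce}
\text{if $z$ satisfies \eqref{eq:type}, $l\in B_{E'}$ and $l(Sz)=1$, then $(z,l_{\pi/2})$ is a rotation pair.}
\end{equation}

The first lemma shows that all the moments along a rotation pair are proportional.

\begin{lemma}\label{lem:circle}
Let $(z,k)$ be a rotation pair with $z$ satisfying \eqref{eq:type}. Then $\mu(Sz,k)=\mu(z,kS)\neq0$ and
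\[
\mu(z_s,k_t)=\sin(s+t)\,\mu(Sz,k)\qquad(s,t\in\R).
\]
\end{lemma}

\begin{proof}
Fix $R\in\fz$ and put $m(s,t)=k(e^{tS}Re^{sS}z)$. By \eqref{eq:type}, $m$ belongs to $\mathcal{B}$ in each variable separately. If $s+t\in\pi\Z$, then $|k_t(z_s)|=1$, so $m(s,t)=0$. Lemma~\ref{lem:entire}.a gives
\[
m(s,t)=c(s)\sin(s+t)=d(t)\sin(s+t).
\]
Hence $c$ and $d$ are the same constant. Differentiation at $(0,0)$ shows that this constant equals both $k(RSz)$ and $k(SRz)$. For $R=S$ it is $-1$.
\end{proof}

\begin{lemma}\label{lem:antipode}
Let $(z,k)$ be a rotation pair with $z$ exposed and satisfying \eqref{eq:type}. Then $\|z+z_\pi\|<2$.
\end{lemma}

\begin{proof}
Otherwise there is $a\in B_{E'}$ with $a(z)=a(z_\pi)=1$. Put $a_1=(a+k)/2$ and $a_2=(a-k)/2$. Then $a_1(z)=a_2(z_\pi)=1$, $a_1(z_\pi)=a_2(z)=0$, and $|a_1(w)|+|a_2(w)|\leq\|w\|$ for $w\in E$. Let
\[
y_1=Sz_{-\pi/4},\qquad y_2=Sz_{\pi/4},\qquad f_1=k_{-\pi/4},\qquad f_2=k_{-3\pi/4}.
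\]
From $k_t(Sz_s)=-\sin(s+t)$ we get $f_i(y_j)=\delta_{ij}$. Lemma~\ref{lem:circle} gives $\mu(z,f_1)+\mu(z_\pi,f_2)=0$. For $l\in B_{E'}$, Lemma~\ref{lem:entire}.b applied to $s\mapsto l(z_s)$ shows that $|l(y_i)|\leq1$ and that
\begin{equation}\label{eq:two}
|l(y_1)|=1\ \Longrightarrow\ l(y_2)=0,\ |l(z)|=\tfrac1{\sqrt2};\qquad\quad|l(y_2)|=1\ \Longrightarrow\ l(y_1)=0.
\end{equation}

Let $p$ expose $z$. Apply Lemma~\ref{lem:rep} to $(z,f_1)$ and $(z_\pi,f_2)$, with weights $1/2$ and $\mathcal{T}=\spn\{a_1,a_2,p\}\otimes\spn\{y_1,y_2\}$. The contraction $a_1\otimes y_1+a_2\otimes y_2$ gives
\[
a_1(w_j)l_j(y_1)+a_2(w_j)l_j(y_2)=1\qquad\text{for all $j$.}
\]
Let $I=\{j:|l_j(y_1)|=1\}$. By \eqref{eq:two}, $a_1(w_j)l_j(y_1)=1$ for $j\in I$ and $l_j(y_1)=0$ for $j\notin I$. The operators $a_1\otimes y_1$ and $p\otimes y_1$ now give
\[
\sum_{j\in I}\lambda_j=\frac12=\sum_{j\in I}\lambda_j\,p(w_j)\,l_j(y_1).
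\]
So $I$ is not empty and $w_j=\pm z$ for $j\in I$. But then $|l_j(z)|=1$, contrary to \eqref{eq:two}.
\end{proof}

The third lemma is a version of Lindenstrauss' perturbation argument \cite{Lin}. We say that $\varphi\in X^*$ \emph{strongly exposes} $Gx$ if every sequence in $Gx$ along which $\varphi$ tends to its supremum is convergent.

\begin{lemma}\label{lem:baire}
If $x\in S_X$ is strongly exposed, then the functionals which strongly expose $Gx$ form a residual subset of $X^*$.
\end{lemma}

\begin{proof}
Given $\eta>0$, there is $\delta>0$ such that each $w\in Gx$ has a functional $p_w\in S_{X^*}$ with $p_w(w)=1$ and $\|w'-w\|\leq\eta$ whenever $w'\in B_X$ and $p_w(w')\geq1-\delta$. Let $\varphi\in X^*$ and $\eps>0$, and choose $w\in Gx$ maximizing $\varphi$ up to $\eps\delta/2$. Every $w'\in Gx$ maximizing $\varphi+\eps p_w$ up to $\eps\delta/2$ satisfies $p_w(w')\geq1-\delta$. So the open set of functionals which determine a slice of $Gx$ of diameter at most $2\eta$ is dense. Now intersect these sets over $\eta=1/m$.
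\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
Let $\cO_0$ be the closure of $\Gamma_0x$, a subset of $\Gamma x$.

\smallskip
\noindent\emph{Claim. If $\psi\in E'$ attains its supremum over $\cO_0$ at $w$, then $\psi=\psi_1-\beta a$, where $\beta\geq0$, $a\in B_{E'}$, $\psi_1(w)=\|\psi_1\|=\|\psi\|-\beta$, and $a\equiv1$ on $\cO_0$ if $\beta>0$.}
\smallskip

Indeed, $w$ is exposed and $\mu(w,\psi)=0$, so $\psi=\alpha k_+-\beta k_-$ as in Proposition~\ref{prop:jordan}. Suppose $\beta>0$. Then
\[
\alpha-\beta=\sup_{g\in\Gamma_0}\psi(gw)=\alpha-\beta\inf_{g\in\Gamma_0}k_-(gw).
\]
The second equality is trivial if $\alpha=0$, and it is Corollary~\ref{cor:indep} for $(k_+,-k_-)$ otherwise. So $k_-\equiv1$ on $\Gamma_0w$, which is dense in $\cO_0$. Take $\psi_1=\alpha k_+$ and $a=k_-$.

\smallskip
Let $Y\subset X$ be the closed span of $\{gx-x:g\in G\}$. It is $G$-invariant and contains $Rgx$ for all $R\in\cZ(X)$ and $g\in G$. We show next that
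\begin{equation}\label{eq:osc}
2\|\varphi|_Y\|\leq\sup_{Gx}\varphi-\inf_{Gx}\varphi\qquad(\varphi\in X^*).
\end{equation}
By Lemma~\ref{lem:baire} we may assume that $\varphi$ and $-\varphi$ strongly expose $Gx$. Then $\varphi$ attains its maximum and minimum over $\Gamma x$ at points $w_+$ and $w_-$ of $\overline{Gx}\subset\cO_0$. The claim for $\varphi$ at $w_+$ gives a functional $\varphi_1$, which differs from $\varphi$ by a constant on $\cO_0$, with $\varphi_1(w_+)=\|\varphi_1\|$. The claim for $-\varphi_1$ at $w_-$ gives $\varphi_2$ and $\beta'\geq0$ such that $\varphi_2=-\varphi_1+\beta'$ on $\cO_0$ and $\varphi_2(w_-)=\|\varphi_2\|=\|\varphi_1\|-\beta'$. Then $\varphi_2(w_+)=-\|\varphi_2\|$, and so $\varphi(w_+)-\varphi(w_-)=2\|\varphi_2\|$. Since $\varphi_2=-\varphi$ on $Y$, this proves \eqref{eq:osc}.

Suppose now that the proposition fails. By Lemma~\ref{lem:baire}, it fails for some $\varphi$ which strongly exposes $Gx$. For this $\varphi$ the claim must hold with $\beta>0$. So there is $a\in B_{E'}$ with $a\equiv1$ on $\Gamma_0x$.

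Choose $S\in\cZ(X)$ with $\sup_{g\in G}\|Sgx\|=1$. Applying \eqref{eq:osc} to $\varphi S$ for $\varphi\in B_{X^*}$, we get $\|S|_Y\|\leq1$. Since $Rz\in Y_\U$ for $R\in\fz$ and $z\in\Gamma x$, every $z\in\Gamma x$ satisfies \eqref{eq:type}. Take $z=gx$ with $g\in\Gamma$ and $\|Sz\|=1$. By \eqref{eq:produce}, $z$ belongs to a rotation pair. But $g^{-1}e^{\pi S}g\in\Gamma_0$, so $ag^{-1}$ takes the value $1$ at both $z$ and $z_\pi$. This contradicts Lemma~\ref{lem:antipode}.
\end{proof}

\section{Spaces with strongly exposed points and second numerical index one}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a real Banach space satisfying \eqref{star}. Suppose that there are a strongly exposed point $x$ of $B_X$, a weak-star strongly exposed point $h$ of $B_{X^*}$, and $S\in\cZ(X)$ such that $Sx\neq0$ or $S^*h\neq0$. Then $X$ is a Hilbert space.
\end{theorem}

We give the consequences first.

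\begin{corollary}\label{cor:RNP}
Let $X$ satisfy \eqref{star} and $\cZ(X)\neq\{0\}$. This is the case, in particular, if $n(X)=0$ and $n'(X)=1$. Then $X$ is a Hilbert space under each of the following assumptions:
\begin{enumerate}
\item[(a)] $X$ is reflexive;
\item[(b)] $X$ has the RNP and its norm is Fr\'echet differentiable at some point;
\item[(c)] $X$ is Asplund and $B_X$ has a strongly exposed point.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a non-zero $S\in\cZ(X)$. By Proposition~\ref{prop:exposed}, in case (b) there is a strongly exposed $x$ with $Sx\neq0$, and in case (c) there is a weak-star strongly exposed $h$ with $S^*h\neq0$. The other point exists by hypothesis. Case (a) is contained in both.
\end{proof}

\begin{corollary}\label{cor:infinite}
For an infinite-dimensional Asplund space $X$ with the RNP, in particular for an infinite-dimensional reflexive space, the following are equivalent: $n'(X)=1$; $X$ satisfies \eqref{star}; $X$ is a Hilbert space.
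\end{corollary}

\begin{proof}
Hilbert spaces have second numerical index one \cite[Theorem~3.3]{KLMM}, and this implies \eqref{star}. By Corollary~\ref{cor:RNP}, it remains to exclude that \eqref{star} holds with $\cZ(X)=\{0\}$. In that case all moments vanish. Let $x$ be strongly exposed and let $\varphi$ be an extreme point of $B_{X^*}$. Restricting to $X$ the decomposition of Proposition~\ref{prop:jordan}, we get $|\varphi(x)|=1$. There are infinitely many strongly exposed points, so $X$ contains $c_0$ or $\ell_1$ by Proposition~\ref{prop:LMP}. This is impossible.
\end{proof}

In the real space $X_\R$ underlying a complex space, multiplication by $i$ is skew-hermitian. So we also obtain the following, which bears on \cite[Problem~10.6]{KLMM}.

\begin{corollary}
A non-zero reflexive complex Banach space $X$ satisfies $n'(X_\R)=1$ if and only if it is a Hilbert space.
\end{corollary}

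For the rest of the section we assume the hypotheses of Theorem~\ref{thm:main}. Proposition~\ref{prop:orbit} or its dual form shows that one of the orbits $Gx$ and $hG$ is norming. Then $h(gx)$ is not constant in $g\in G$, so neither $x$ nor $h$ is annihilated by the whole Lie algebra, and both orbits are norming. Put $\cO=\Gamma x$ and $\cO'=h\Gamma$. These sets consist of exposed points, and
\begin{equation}\label{eq:norming}
F(k)\cap\cO\neq\emptyset\quad(k\in S_{E'}),\qquad J(z)\cap\cO'\neq\emptyset\quad(z\in S_E).
\end{equation}
The situation is again symmetric in $E$ and $E'$.

In the next three lemmas $S$ is an arbitrary element of $\cZ(X)$ of norm one. We call $z\in E$ \emph{antiperiodic} if $z_\pi=-z$, and likewise for $k\in E'$. For antiperiodic $z$, Lemma~\ref{lem:entire}.a applied to $l(z_t)-l(z)\cos t$, with $l\in E'$, gives
\begin{equation}\label{eq:anti}
z_t=(\cos t)\,z+(\sin t)\,Sz,
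\end{equation}
and similarly for $k$. Hence, if $z$ and $k$ have norm one, $k(z)=1$ and one of them is antiperiodic, then $(z,k)$ is a rotation pair.

\begin{lemma}\label{lem:twins}
\begin{enumerate}
\item[(a)] Let $z\in\cO$, and let $(f,f')$ be an $\ell_1$-pair such that $(z,f)$ and $(z,f')$ are rotation pairs. Then $\mu(Sz,f)\neq\mu(Sz,f')$.
\item[(b)] Let $k\in\cO'$, and let $(w,w')$ be an $\ell_1$-pair such that $(w,k)$ and $(w',k)$ are rotation pairs. Then $\mu(Sw,k)\neq\mu(Sw',k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If equality held in (a), Lemma~\ref{lem:circle} would give $\mu(z_{\pi/4},f)+\mu(z_{-\pi/4},f')=0$, with both terms non-zero. At the points $z_{\pi/4}$ and $z_{-\pi/4}$ the functional $f$ takes equal non-zero values and $fS$ takes opposite non-zero values, so $z_{\pi/4}\neq\pm z_{-\pi/4}$. This contradicts Proposition~\ref{prop:split}. Since $\mu(Sw,k)=\mu(w,kS)$ for rotation pairs, (b) is the dual form of (a).
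\end{proof}

\begin{lemma}\label{lem:spread}
If $z\in\cO$ is antiperiodic, $w\in B_E$ and $\|z+w\|=2$, then $w$ is antiperiodic.
\end{lemma}

\begin{proof}
We first show that every $k\in J(z)$ is antiperiodic. Put $\varphi=k+k_\pi$. Then $\varphi(z)=0$, and $\mu(z_s,\varphi)=0$ for all $s$ by Lemma~\ref{lem:circle}. So $\mu(z,\varphi)=\mu(Sz,\varphi)=0$. If $\varphi\neq0$, Proposition~\ref{prop:jordan} writes $\varphi$ as a positive multiple of $f-f'$, where $(f,f')$ is an $\ell_1$-pair in $J(z)$. As $z$ is antiperiodic, $(z,f)$ and $(z,f')$ are rotation pairs, and this contradicts Lemma~\ref{lem:twins}.a.

Dually, if $k\in\cO'$ is antiperiodic, then so is every point of $F(k)$. By \eqref{eq:norming} there is $k\in\cO'$ with $k(z)=k(w)=1$, and the two facts together give the result.
\end{proof}

\begin{lemma}\label{lem:exists}
Some point of $\cO$ is antiperiodic.
\end{lemma}

\begin{proof}
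Suppose not. Then the isometry $\gamma=-e^{\pi S}$ has no fixed point in $\cO$. We will find a pair which contradicts Lemma~\ref{lem:twins}.b.

\smallskip
\noindent\emph{Claim. Let $\varphi\in E'$ and $u\in B_E$ satisfy $\varphi(\gamma^ju)=\varphi(u)>0$ for all $j\in\N$. Then there is an $\ell_1$-pair $(w,w')$ in $E$ with $\varphi(w+w')\geq2\varphi(u)$.}
\smallskip

Put $A_m=\frac1m\sum_{j=0}^{m-1}\gamma^j$. Since $\varphi(A_mu)=\varphi(u)$ for every $m$, a diagonal choice gives integers $m_n$, tending to infinity along $\U$, such that $A=(A_{m_n})$ satisfies $\varphi(Au)=\varphi(u)$. We have $A\gamma=A$, so $f=\varphi A/\|\varphi A\|$ satisfies $f\gamma=f$.

Take $z\in\cO\cap F(f)$ and put $y=z-\gamma z\neq0$. For $l\in J(z)$ we have $l(y)=1-l(\gamma z)\geq0$. This value is zero for $l=f$ and positive when $l$ exposes $z$. By Corollary~\ref{cor:faces}.a there is $l\in J(z)$ with $\|f-l\|=2$. Choose $z'\in B_E$ with $f(z')=1$ and $l(z')=-1$. Then $(z,z')$ is an $\ell_1$-pair and
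\[
\varphi\bigl(A(z+z')\bigr)=2\|\varphi A\|\geq2\varphi(u).
\]
For each $n$ choose $j_n<m_n$ such that $\varphi_n(\gamma^{j_n}(z_n+z_n'))$ is at least the average over $j<m_n$, where the index $n$ denotes representatives. The image of $(z,z')$ under the isometry $(\gamma^{j_n})$ is the required pair.

\smallskip
By \eqref{eq:norming} and \eqref{eq:produce} there is $k\in\cO'$ such that the set
\[
\mathcal{F}=\{w\in S_E:(w,k)\text{ is a rotation pair}\}\subset F(k)
\]
is not empty. We have
\begin{equation}\label{eq:face}
\mathcal{F}=\{w\in B_E:k(S^2w)=-1\}.
\end{equation}
Indeed, if $k(S^2w)=-1$, then $-k(Sw_t)=\sin t$ by Lemma~\ref{lem:entire}.b. So $k(w_t)-\cos t$ is constant, and the constant is zero because $|k(w_t)|\leq1$. For $w\in\mathcal{F}$ put $m_w=\mu(Sw,k)$. Clearly $\gamma w\in\mathcal{F}$. Differentiating $\mu(w_s,k)=(\sin s)\,m_w$ at $s=\pi$ gives $m_{\gamma w}=m_w$.

We now place the functionals $m_w$ in a Hilbert space. For $w\in F(k)$, the formula
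\[
q_w(R,R')=-k(RR'w)\qquad(R,R'\in\fz)
\]
defines a bilinear form. It is symmetric because $RR'-R'R\in\fz$. It is positive semidefinite because $k(e^{tR}w)$ has a maximum at $t=0$. Let $e\in S_E$ expose $k$. By the dual form of Corollary~\ref{cor:faces}.b, there is $c>0$ such that $q_w\leq q:=q_e/c$ for all $w\in F(k)$. For $m\in\fz^*$ put
\[
|m|=\sup\{m(R):R\in\fz,\ q(R,R)\leq1\}.
\]
Where it is finite, this is a Hilbertian norm, and $\|m\|\leq c^{-1/2}|m|$. For $w\in\mathcal{F}$ we have $m_w(R)=-q_w(R,S)$ and $q_w(S,S)=1$, so $|m_w|\leq1$ by the Cauchy-Schwarz inequality. Let $M=\sup_{w\in\mathcal{F}}|m_w|\in(0,1]$.

Fix $0<\eps<M$. Choose $u\in\mathcal{F}$ and $R\in\fz$ with $q(R,R)\leq1$ and $m_u(R)>M-\eps$. Put $\psi=kRS$, so that $\psi(w)=m_w(R)$ on $\mathcal{F}$. For $N\in\N$ the claim applies to $\varphi=\psi-NkS^2$ and $u$. It gives an $\ell_1$-pair whose midpoint $\bar w$ satisfies $\psi(\bar w)-Nk(S^2\bar w)\geq\psi(u)+N$. Hence
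\[
\psi(\bar w)\geq\psi(u)\qquad\text{and}\qquad1+k(S^2\bar w)\leq2\|\psi\|/N.
\]
By saturation and \eqref{eq:face}, there is an $\ell_1$-pair $(w,w')$ in $\mathcal{F}$ whose midpoint satisfies $|m_{\bar w}|\geq\psi(\bar w)>M-\eps$. The parallelogram law gives
\[
|m_w-m_{w'}|^2\leq4M^2-4(M-\eps)^2\leq8\eps.
\]
So $\|m_w-m_{w'}\|\leq(8\eps/c)^{1/2}$. As $\eps$ is arbitrary, saturation gives an $\ell_1$-pair $(w,w')$ in $\mathcal{F}$ with $m_w=m_{w'}$. This contradicts Lemma~\ref{lem:twins}.b.
\end{proof}

\begin{lemma}\label{lem:nopair}
There is no $\ell_1$-pair in $X^*$.
\end{lemma}

\begin{proof}
Suppose that $(f,f')$ is one. The orbit $Gx$ is norming, so Corollary~\ref{cor:indep} gives
\[
\sup_{g\in G}\bigl[f(gy)+f'(gy')\bigr]=2\qquad(y,y'\in Gx).
\]
Here we used that the suprema over $G$ and over $\Gamma_0$ agree, since all the data lie in $X$ and $X^*$. Applying this to representatives, we see that for all $z,z'\in\cO$ there is $g\in\Gamma$ with $f(gz)=f'(gz')=1$. In particular, there is $u\in\cO$ with $f(u)=f'(u)=1$.

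Let $S\in\cZ(X)$ have norm one, and let $z\in\cO$ be antiperiodic for $S$ (Lemma~\ref{lem:exists}). Given $z'\in\cO$, choose $g$ as above. Then $w=g^{-1}u\in\cO$ satisfies $\|z+w\|=\|w+z'\|=2$. Two applications of Lemma~\ref{lem:spread} show that $z'$ is antiperiodic. By \eqref{eq:anti}, $S^2=-\mathrm{Id}$ on $Gx$, and hence on $X$.

Thus the square of every element of $\cZ(X)$ is a multiple of the identity. By polarization, so is $RS+SR$ for all $R,S\in\cZ(X)$, and therefore for all $R,S\in\fz$. Fix $S\in\cZ(X)$ of norm one. Since $RS-SR\in\fz$, the number
\[
k(RSu)=\tfrac12k\bigl((RS+SR)u\bigr)
\]
does not depend on $k\in J(u)$. So $\mu(Su,f)=\mu(Su,f')$. As $u$ is antiperiodic, this contradicts Lemma~\ref{lem:twins}.a.
\end{proof}

\begin{lemma}\label{lem:smooth}
For all $z\in S_E$ and $k\in S_{E'}$, the sets $J(z)$ and $F(k)$ are singletons.
\end{lemma}

\begin{proof}
Each $y\in\overline{Gx}$ has only one norming functional in $X^*$. Indeed, the difference $\varphi$ of two distinct ones would be $\frac12\|\varphi\|(k_+-k_-)$ with $k_\pm\in J(y)$, by Proposition~\ref{prop:jordan}. The restrictions of $k_\pm$ to $X$ would then form an $\ell_1$-pair in $X^*$.

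Let $p\in S_{X^*}$ strongly expose $x$. Let $\varphi\in S_{X^*}$ strongly expose $Gx$, and let $g_nx\to y$ be a maximizing sequence. Then $\varphi(y)=1$ and $p(g_n^{-1}y)\to1$, so $pg_n^{-1}\to\varphi$ weak-star. Such $\varphi$ are dense in $S_{X^*}$ by Lemma~\ref{lem:baire}, so the orbit $pG$ is norming. Evaluating at a vector which strongly exposes $h$, we get $h\in\overline{pG}$. Hence $p\in\overline{hG}\subset\cO'$, and $p$ is an extreme point of $B_{E'}$. Corollary~\ref{cor:faces}.b now gives $J(x)=\{p\}$.

By \eqref{eq:norming}, each $k\in S_{E'}$ belongs to $J(gx)=\{pg^{-1}\}$ for some $g\in\Gamma$, and so $F(k)=\{gx\}$. In particular $S_E=\cO$, and all the sets $J(z)$ are singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $S\in\cZ(X)$ of norm one and a rotation pair $(z,k)$. Since $-z_\pi\in F(k)$ and $-k_\pi\in J(z)$, Lemma~\ref{lem:smooth} shows that $z$ and $k$ are antiperiodic. By \eqref{eq:anti} and its dual form, the curves $z_s$ and $k_t$ are the unit circles of Euclidean planes $P\subset E$ and $P'\subset E'$.

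Let $W$ be a two-dimensional subspace of $X^*$. We show that $W$ is isometric to $P'$. The ellipse of maximal area in $B_W$ touches $S_W$ at two independent points. So there is a basis $\varphi_0,\varphi_{\pi/2}$ of $W$ such that the functionals
\[
\varphi_t=(\cos t)\,\varphi_0+(\sin t)\,\varphi_{\pi/2}
\]
satisfy $\|\varphi_t\|\leq1$, with equality at two values $t_1,t_2$ with $t_1-t_2\notin\pi\Z$. (For $\varphi_t$ the index is only a parameter.) Take $x_i\in F(\varphi_{t_i})$. Then $\varphi_t(x_i)=\cos(t-t_i)$.

Choose $g\in\Gamma$ maximizing $k_{-t_1}(gx_1)+k_{-t_2}(gx_2)$. Replace $x_i$ by $gx_i$, $\varphi_t$ by $\varphi_tg^{-1}$, and $W$ by its isometric copy $Wg^{-1}\subset E'$. The maximality now gives
\[
\mu(x_1,k_{-t_1})+\mu(x_2,k_{-t_2})=0.
\]
Let $C=\varphi_0\otimes z_0+\varphi_{\pi/2}\otimes z_{\pi/2}$. For $w\in B_E$ we have $Cw=rz_s$, where $r=\varphi_s(w)=\max_t\varphi_t(w)\leq1$. In particular $Cx_i=z_{t_i}$, so $k_{-t_i}(Cx_i)=1$.

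Apply Lemma~\ref{lem:rep} to the pairs $(x_i,k_{-t_i})$, with weights $1/2$ and $\mathcal{T}=W\otimes P$. The operator $C$ gives $l_j(Cw_j)=1$ for all $j$. So there are $s_j$ with
\[
Cw_j=z_{s_j},\qquad\varphi_{s_j}(w_j)=1,\qquad l_j=k_{-s_j}.
\]
Since $|l_j(w_j)|=1$ and $J(w_j)$ is a singleton, $\varphi_{s_j}=\pm k_{-s_j}\in P'$. The operators $\varphi_s\otimes z_s$ give
\[
\sum_j\lambda_j\cos^2(s-s_j)=\tfrac12\cos^2(s-t_1)+\tfrac12\cos^2(s-t_2)>0\qquad(s\in\R).
\]
Hence the $s_j$ are not all congruent modulo $\pi$, and the $\varphi_{s_j}$ span $W$. Therefore $W=P'$.

Every two-dimensional subspace of $X^*$ is thus Euclidean. So $X^*$ satisfies the parallelogram law, and $X$ is a Hilbert space.
\end{proof}

\section{An application to the values of the second numerical index}\label{sec:gap}

Call a family of Banach spaces \emph{uniformly superreflexive} if the ultraproduct along $\U$ of every sequence of its members is reflexive. Examples are the spaces of dimension at most $d$, the spaces with a common modulus of convexity, and the spaces within a given Banach-Mazur distance of a superreflexive space. Because \eqref{star} involves only finite-rank operators, it passes to such ultraproducts. This leads to a gap theorem.

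\begin{theorem}\label{thm:gap}
Let $\mathcal{C}$ be a uniformly superreflexive family of real Banach spaces. There are $c<1$ and $N\in\N$ with the following property. If $X\in\mathcal{C}$ has $n'(X)>c$, and either $\cZ(X)\neq\{0\}$ or $\dim X\geq N$, then $X$ is a Hilbert space.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item[(a)] For every infinite-dimensional superreflexive space $Y$ and every $K\geq1$ there is $c<1$ such that $n'(X)\leq c$ for all non-Hilbert spaces $X$ at Banach-Mazur distance at most $K$ from $Y$.
\item[(b)] For every $d\in\N$ there is $c<1$ such that $n'(X)\leq c$ for all non-Hilbert spaces $X$ of dimension $d$ with $n(X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Otherwise there are non-Hilbert spaces $X_n\in\mathcal{C}$ with $n'(X_n)\to1$ such that, for each $n$, either $\cZ(X_n)\neq\{0\}$ or $\dim X_n\geq n$. Let $H$ be their ultraproduct. All limits below are taken along $\U$.

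\smallskip
\noindent\emph{Step 1: $H$ is a Hilbert space.} The ultraproduct of the duals is a closed norming subspace of $H^*$, so it equals $H^*$ by reflexivity. Hence every finite-rank operator $T$ on $H$ is given by a sequence $(T_n)$ of operators of bounded rank. Clearly $\lim v(T_n)\leq v(T)$. So there is a bounded sequence $S_n\in\cZ(X_n)$ with
\begin{equation}\label{eq:lift}
\|T-(S_n)\|\leq v(T).
\end{equation}
Every such sequence defines an element of $\cZ(H)$, by Proposition~\ref{prop:exp}. Therefore $H$ satisfies \eqref{star}, and either $\cZ(H)\neq\{0\}$ or $H$ is infinite-dimensional. By Corollaries \ref{cor:RNP} and \ref{cor:infinite}, $H$ is a Hilbert space. Moreover, \eqref{eq:lift} shows that every skew-adjoint operator of finite rank on $H$ is of the form $(S_n)$ with $S_n\in\cZ(X_n)$.

\smallskip
Let $\mathcal{P}_n\subset X_n\oplus_\infty X_n$ be the set of linearly independent pairs which span a Euclidean plane. Let $q_n=(q_n^1,q_n^2)$ be an Auerbach basis of a non-Euclidean plane in $X_n$. Failure of the parallelogram law is an open condition, so $d_n=\dist(q_n,\mathcal{P}_n)>0$. The vectors $q^i=(q_n^i)$ span a plane $Q\subset H$. Let $P$ be the orthogonal projection onto $Q$.

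\smallskip
\noindent\emph{Step 2: $\lim d_n=0$.} Let $A$ be the rotation by a right angle on $Q$, extended by zero on $Q^\perp$, and write $A=(S_n)$ with $S_n\in\cZ(X_n)$. The operators $B_n=-S_n^2$ represent $P$, so $\lim\|B_n^2-B_n\|=0$. For $\U$-almost all $n$ the formula
\[
P_n=\tfrac12\mathrm{Id}+\bigl(B_n-\tfrac12\mathrm{Id}\bigr)\bigl(\mathrm{Id}+4(B_n^2-B_n)\bigr)^{-1/2}
\]
defines a projection commuting with $S_n$, and $(P_n)=P$. Thus $P_n$ is close in norm to an operator of rank two, and $\lim\|P_nq_n^i-q_n^i\|=0$. So $P_n$ has rank two for almost all $n$. On its range, $e^{tS_n}$ is a non-trivial one-parameter group of isometries. A normed plane with such a group is Euclidean, since the group must consist of all rotations of an invariant ellipse. Hence $(P_nq_n^1,P_nq_n^2)\in\mathcal{P}_n$, and $\lim d_n=0$.

\smallskip
\noindent\emph{Step 3: the contradiction.} Choose $a_n\in\mathcal{P}_n$ with $q_n^i=a_n^i+d_nb_n^i$ and $\|b_n^i\|\leq2$. Then $(a_n^i)=q^i$. Put $b^i=(b_n^i)$. Let $D$ be the operator on $H$ which vanishes on $Q^\perp$ and satisfies $Dq^i=b^i-Pb^i$. Then $R=D-D^*$ is skew-adjoint of finite rank, and
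\[
b^i=Rq^i+c_{i1}q^1+c_{i2}q^2\qquad(i=1,2)
\]
for suitable scalars $c_{ij}$. Write $R=(R_n)$ with $R_n\in\cZ(X_n)$. For almost all $n$, the pair
\[
e^{d_nR_n}\bigl(a_n^i+d_n(c_{i1}a_n^1+c_{i2}a_n^2)\bigr)\qquad(i=1,2)
\]
spans an isometric image of the plane spanned by $a_n$, so it belongs to $\mathcal{P}_n$. Expanding the exponential, we see that its distance to $q_n$ is $o(d_n)$. This contradicts the definition of $d_n$.
\end{proof}

\section{Some open problems}\label{sec:problems}

Proposition~\ref{prop:orbit} needs a strongly exposed point on one side only, but Lemmas \ref{lem:spread} and \ref{lem:exists} use both sides. We do not know whether this is necessary.

\begin{problem}
Let $X$ be an Asplund space, or a space with the RNP, such that $\cZ(X)\neq\{0\}$ and $n'(X)=1$. Must $X$ be a Hilbert space?
\end{problem}

The constants in Theorem~\ref{thm:gap} come from a compactness argument, which gives no estimate for them.

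\begin{problem}
Let $c_d$ be the supremum of $n'(X)$ over the non-Hilbert spaces $X$ of dimension $d\geq3$ with $n(X)=0$. What is the value of $c_3$? Is $\sup_dc_d<1$?
\end{problem}

\end{document}
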